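# An equivariant K(π,1) theorem and classifying spaces for all virtual Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be any Coxeter graph. We show that the universal cover of Gavazzi's complex Ω(Γ) is a classifying space for the whole virtual Artin group VA[Γ], relative to the family of subgroups conjugate into the Coxeter group. This family contains every finite subgroup. For finite Γ we obtain a cocompact classifying space for proper actions of minimal dimension. This proves two conjectures of Gavazzi and Martin. The main step is an equivariant strengthening of the K(π,1) theorem for arbitrary Artin groups.

## 1. Introduction

Let Γ be a Coxeter graph on a countable set $S$, with Coxeter group $W$ and Artin group $A=\langle\sigma_s\rangle$. A subset $T\subseteq S$ is *spherical* if $W_T$ is finite.

Bellingeri, Paris and Thiel [BPT] defined the virtual Artin group $\mathrm{VA}=\mathrm{VA}[\Gamma]$. It contains $W$ and has two retractions $\pi_P,\pi_K:\mathrm{VA}\to W$, with kernels PVA and KVA. They proved that KVA is the Artin group of a Coxeter graph $\widehat\Gamma$ whose vertices are the roots of $W$. The group $W$ acts on KVA by permuting the roots.

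### Previous results

* Gavazzi [Ga], generalizing [BEER], built a complex Ω(Γ) with fundamental group PVA. Her main theorem says that Ω(Γ) and the Salvetti complex Σ(Γ) of $\widehat\Gamma$ have a common cover. She deduced that Ω(Γ) is aspherical when Γ is spherical or affine.
* A September 2026 preprint of OpenAI [O1] proves the K(π,1) conjecture for all Artin groups of finite rank. With [Ga] and a direct limit, this gives asphericity of every Ω(Γ).
* Gavazzi and Martin [GM] made two conjectures for finite Γ. The first is that every finite subgroup of VA is conjugate into $W$. The second is that VA has a cocompact classifying space for proper actions whose dimension is the largest size of a spherical subset. They proved both for locally reducible graphs. They note that the first is open even for virtual braid groups, and that $\operatorname{vcd}\mathrm{VA}$ is unknown even in affine type.

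### New results

**Theorem A.** *For every Γ, the group VA acts on the common universal cover $\widetilde\Omega$ of Ω(Γ) and Σ(Γ), with $\widetilde\Omega/\mathrm{PVA}=\Omega(\Gamma)$ and $\widetilde\Omega/\mathrm{KVA}=\Sigma(\Gamma)$. For a subgroup $G\le\mathrm{VA}$, the fixed set $\widetilde\Omega^G$ is contractible if $G$ is conjugate into $W$, and empty otherwise. Every finite subgroup of VA is conjugate into $W$.*

**Theorem B.** *Let Γ be finite, and let $n$ be the largest size of a spherical subset. Then VA is virtually torsion-free and has a cocompact classifying space for proper actions of dimension $n$. Moreover,*
$$\operatorname{cd}\mathrm{PVA}=\operatorname{cd}\mathrm{KVA}=\operatorname{vcd}\mathrm{VA}=n.$$

Both follow from a theorem about ordinary Artin groups. Let $X=X(\Gamma)$ be the universal cover of the Salvetti complex. The group $\mathcal G=A\rtimes\operatorname{Aut}(\Gamma)$ acts on $X$.

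**Theorem C.** *Let Γ be any Coxeter graph and let $G\le\mathcal G$.*

1. *If $G$ is finite, it fixes a vertex of $X$. Equivalently, it is conjugate into $\operatorname{Aut}(\Gamma)$.*
2. *If $G$ fixes a vertex of $X$, then $X^G$ is contractible.*

For spherical $T$, let $w_T$ be the longest element of $W_T$ and $\Delta_T$ its positive lift to $A$.

**Corollary D.** *For every Γ and every $H\le\operatorname{Aut}(\Gamma)$, the fixed subgroup $A^H$ is the Artin group on the generators $\Delta_I$, where $I$ runs over the spherical $H$-orbits in $S$. The label of $\{I,J\}$ is the order of $w_Iw_J$ if $I\cup J$ is spherical, and ∞ otherwise.*

Crisp [Cr] proved Corollary D under a CAT(0) hypothesis on the Deligne complex, which holds for example in type FC.

### Method and credit

The case $G=1$ of Theorem C(2) is the theorem of [O1], and we do not claim it as new. We use no result of [O1] or its companion [O2], but we owe the strategy to them. From [O1] come the frame vertex, the harmonic extension of dimension vectors to spherical cosets, and the filtration of the coset poset of [CD] by the resulting height. Induction on rank through a connected set of minima appears in [O2]. Our weighted unfolding is a concrete form of the construction in [HL], and Lemmas 3.3 and 3.4 are in the spirit of [BT].

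The height in [O1] measures position relative to one base vertex. To find fixed points we must measure it relative to a whole finite orbit. The new ingredient that permits this is Proposition 4.1(a). It shows, using only the top cohomology module, that even a non-strict local minimum is a global minimum on each spherical coset containing it. Consequently the coset poset retracts, compatibly with fixed sets, onto a single connected set of minima.

## 2. Conventions

For $w\in W$, let $\sigma_w\in A$ be its positive lift. Let $A_T$ and $A_T^+$ be the subgroup and submonoid generated by the $\sigma_s$ with $s\in T$. We use the following classical facts.

* $A_T$ is the Artin group of $\Gamma_T$, and $A_T\cap A_U=A_{T\cap U}$ [vdL].
* For spherical $T$, the monoid $A_T^+$ is presented by the braid relations, and left and right divisibility each make $A_T$ a lattice. For $U\subseteq T$, the least common multiple of the $\sigma_s$ with $s\in U$ is $\Delta_U$. The element $\Delta_T^2$ is central in $A_T$, and multiplication by a large power of it makes any element of $A_T$ positive [BS, De].
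* An element of $A_T^+$ that is not of the form $\sigma_w$ can be written $\sigma_v\sigma_t^2q$, with $v\in W_T$, $t\in T$, $vt>v$ and $q\in A_T^+$. To see this, take the longest reduced prefix of a positive word.

The complex $X$ has a cell $(b,T)$ for each $b\in A$ and each spherical $T$. This cell is a copy of the Coxeter polytope $C[T]$, with vertices $b\sigma_w$ for $w\in W_T$. The group $\mathcal G$ permutes the cells isometrically. An element that preserves $(b,T)$ fixes the vertex $b$.

Until the end of the proof of Theorem C, we relabel the vertices by reading words backwards. Thus $(b,T)$ has vertices $\sigma_wb$, and the elements of $\mathcal G$ act as the maps
$$b\longmapsto\phi(b)a\qquad(\phi\in\operatorname{Aut}(\Gamma),\ a\in A).$$

Let $\mathcal P$ be the poset of cosets $A_Tb$ with $T$ spherical, ordered by inclusion. We call $T$ the *type* of the coset. Posets are identified with their order complexes. The poset $\mathcal P$ is connected because the $\sigma_s$ generate $A$.

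In §§3–5, the set $S$ is finite and nonempty.

## 3. An action on a derived category

### 3.1 Unfolding

Let $\Lambda=\prod_m\{1,\dots,m-1\}$, where $m$ runs over the finite labels $m\ge3$ of Γ. Put $d_\lambda=\prod_m\sin(\lambda_m\pi/m)>0$. Define a graph $Q$ on $(S\times\Lambda)\sqcup\{o\}$ with the following edges.

* If $3\le m=m_{st}<\infty$, join $(s,\lambda)$ and $(t,\lambda')$ when $|\lambda_m-\lambda'_m|=1$ and all other coordinates agree.
* If $m_{st}=\infty$, join $(s,\lambda)$ and $(t,\lambda)$ by two edges.
* Join $o$ to every other vertex by two edges.

This graph is connected and is not a Dynkin graph. Write $Q_T=T\times\Lambda$, $Q_s=Q_{\{s\}}$ and $d_{(s,\lambda)}=d_\lambda$. Give $\mathbb Z^Q$ the basis $(\varepsilon_i)$ and the symmetric form for which $(\varepsilon_i,\varepsilon_i)=2$ and, for $i\ne j$, $-(\varepsilon_i,\varepsilon_j)$ is the number of edges joining $i$ and $j$.

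Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}\cup\{\alpha_o\}$ and symmetric form
$$\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st}),\qquad\langle\alpha_o,\alpha_s\rangle=-2\sum_\lambda d_\lambda,\qquad\langle\alpha_o,\alpha_o\rangle=2.$$
The group $W$ acts isometrically by $sy=y-\langle y,\alpha_s\rangle\alpha_s$. Inequalities in $V$ are coordinatewise.

Define a linear map $x:\mathbb Z^Q\to V$ by $x(\varepsilon_{(s,\lambda)})=d_\lambda\alpha_s$ and $x(\varepsilon_o)=\alpha_o$. The identity $\sin(k-1)\theta+\sin(k+1)\theta=2\cos\theta\sin k\theta$ gives
$$\langle x(\xi),\alpha_t\rangle=\sum_{i\in Q_t}d_i\,(\xi,\varepsilon_i).\tag{1}$$

### 3.2 The action

Let Π be the completed preprojective algebra of $Q$ over $\mathbb C$, with vertex idempotents $e_i$ and simple modules $L_i$. A *module* means a finite-dimensional left Π-module. We write $[M]$ for its dimension vector and put $x(M)=x([M])$.

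Let $\mathcal D$ be the derived category of complexes over Π with finite-dimensional total cohomology, with its standard t-structure. An object is *supported on* a set of vertices if all composition factors of its cohomology are indexed by that set.

Put $I_i=\Pi(1-e_i)\Pi$ and $F_i=I_i\otimes^{\mathbf L}_\Pi-$. We use the following standard results. See [CB, Lemma 1] for (P1), and [BIRS, §III.1] and [SY, §2] for (P2) and (P3).

**(P1)** For modules $M,K$,
$$([M],[K])=\dim\operatorname{Hom}(M,K)+\dim\operatorname{Hom}(K,M)-\dim\operatorname{Ext}^1(M,K).$$

**(P2)** Each $F_i$ is an autoequivalence of $\mathcal D$. If $i_1\dots i_k$ is a reduced word in the Weyl group of $Q$, then $F_{i_1}\cdots F_{i_k}$ is the derived tensor product with the ideal $I_{i_1}\cdots I_{i_k}$. This ideal depends only on the Weyl group element and has projective dimension at most one on each side. In particular, the functor sends modules to objects with cohomology in degrees $-1$ and $0$.

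**(P3)** On Euler characteristics in $\mathbb Z^Q$, the functor $F_i$ acts as the reflection in $\varepsilon_i$. We have $F_iL_i\cong L_i[1]$, and $F_iL_j\cong L_j$ if $j\ne i$ is not adjacent to $i$. The cone of the natural map $F_iY\to Y$ is supported on $\{i\}$.

No two vertices of $Q_s$ are adjacent. Let $\sigma_s$ act as $\prod_{i\in Q_s}F_i=I_s\otimes^{\mathbf L}-$, where $I_s=\prod_{i\in Q_s}I_i$ is an idempotent ideal.

If $m=m_{st}<\infty$, the graph on $Q_s\cup Q_t$ is a disjoint union of paths of type $A_{m-1}$, with bipartition $Q_s,Q_t$. These have Coxeter number $m$. Hence both alternating words of length $m$ in $s,t$ unfold to reduced words for the longest element [Bo, V.6, Exercise 2]. If $m_{st}=\infty$, every alternating word unfolds to a reduced word. By (P2), the group $A$ therefore acts on $\mathcal D$, up to isomorphism of functors.

The following properties are immediate from the definition, (P3) and (1). We use them without comment.

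* If $Y\in\mathcal D^{\le0}$, then $\sigma_sY\in\mathcal D^{\le0}$ and $H^0(\sigma_sY)=I_s\otimes H^0Y$.
* $\sigma_sL_i\cong L_i[1]$ for $i\in Q_s$.
* Elements of $A_T$ do not change $\dim e_jH^k(Y)$ for $j\notin Q_T$.
* $x(\sigma_s\xi)=s\,x(\xi)$ for $\xi\in\mathbb Z^Q$.

Each $\phi\in\operatorname{Aut}(\Gamma)$ acts on $Q$, fixing $o$ and the Λ-coordinate. The algebra Π is independent of the orientation of $Q$, up to an isomorphism fixing the $e_i$. So φ lifts to an automorphism of Π. This gives a t-exact autoequivalence $\phi_*$ with $\phi_*L_i\cong L_{\phi(i)}$ and $\phi_*\sigma_s\cong\sigma_{\phi(s)}\phi_*$.

### 3.3 Top cohomology

**Lemma 3.1.** *If $vt>v$ and $i\in Q_t$, then $\sigma_vL_i$ is a module. Consequently, if $T$ is spherical and $M$ is a module supported on $Q_T$, then $\Delta_TM\cong K[1]$ for a module $K$ supported on $Q_T$.*

*Proof.* Induct on $\ell(v)$, the case $v=1$ being clear. Choose $s$ with $vs<v$. Write $v=v'u$, with $u\in W_{\{s,t\}}$ and $v'$ shortest in $vW_{\{s,t\}}$. Then $ut>u$, so the unfolding of $u$ followed by $i$ is reduced.

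By (P2), both $\sigma_uL_i$ and $\sigma_uF_iL_i=\sigma_uL_i[1]$ have cohomology in degrees $-1$ and $0$. Hence $\sigma_uL_i$ is a module, supported on $Q_{\{s,t\}}$. By induction $\sigma_{v'}$ sends its composition factors to modules, which proves the first claim.

For the second claim it suffices to treat $M=L_i$ with $i\in Q_t$ and $t\in T$. Writing $\Delta_T=\sigma_v\sigma_t$ gives $\Delta_TL_i=\sigma_vL_i[1]$. ∎

**Lemma 3.2.** *Let $Y\in\mathcal D^{\le0}$, and put $M_p=H^0(pY)$ for positive $p\in A$. For positive $p,q$ the following hold.*

(a) *$x(M_{\sigma_sp})-s\,x(M_p)\in\mathbb R_{\ge0}\,\alpha_s$.*

(b) *There is a surjection $M_{p\sigma_t^2q}\to M_{p\sigma_tq}$.*

(c) *If $vt>v$, then $\langle x(M_{\sigma_v\sigma_t^2q}),v\alpha_t\rangle\ge0$. If equality holds, then $M_{\sigma_v\sigma_t^2q}\cong M_{\sigma_v\sigma_tq}$.*

*Proof.* (a) The object $\sigma_sM_p$ has $H^0=M_{\sigma_sp}$. Its only other cohomology is in degree $-1$ and is supported on $Q_s$. Take Euler characteristics.

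(b) Since $I_t^2=I_t$, the multiplication map $I_t\otimes I_t\otimes M_q\to I_t\otimes M_q$ is onto. Its kernel is supported on $Q_t$, so it is a direct sum of modules $L_i$ with $i\in Q_t$. Apply the right exact functor $H^0(p\,-)$.

(c) Put $Y'=\sigma_v\sigma_t^2qY$ and $M=H^0Y'$. For $i\in Q_t$, let $K_i=\sigma_vL_i$, a module by Lemma 3.1. For $j\le1$,
$$\operatorname{Hom}(Y',K_i[j])=\operatorname{Hom}(qY,L_i[j-2])=0.$$
The truncation triangle embeds $\operatorname{Ext}^j(M,K_i)$ in this group for $j=0,1$. By (1) and (P1),
$$\langle x(M),v\alpha_t\rangle=\sum_{i\in Q_t}d_i\,([M],[K_i])=\sum_{i\in Q_t}d_i\dim\operatorname{Hom}(K_i,M)\ge0.$$
By the proof of (b), the kernel of $M\to M_{\sigma_v\sigma_tq}$ is a quotient of a direct sum of copies of the $K_i$. It therefore vanishes when equality holds. ∎

**Lemma 3.3.** *Let $T$ be spherical and $Y\in\mathcal D^{\le0}$.*

(a) *$\Delta_T^{-1}Y\in\mathcal D^{\le0}$ if and only if $\operatorname{Hom}(H^0Y,L_i)=0$ for all $i\in Q_T$.*

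(b) *If $b\in A_T$ and $bY\in\mathcal D^{\le0}$, then $b=qp^{-1}$ with $p,q\in A_T^+$ and $p^{-1}Y\in\mathcal D^{\le0}$.*

*Proof.* (a) If $\Delta_T^{-1}Y\in\mathcal D^{\le0}$, then $\sigma_s^{-1}Y\in\mathcal D^{\le0}$ for $s\in T$. Hence $\operatorname{Hom}(Y,L_i)=\operatorname{Hom}(\sigma_s^{-1}Y,L_i[-1])=0$ for $i\in Q_s$.

Suppose instead that the top cohomology of $\Delta_T^{-1}Y$ is in degree $k>0$. It is supported on $Q_T$, so there is a nonzero map $\Delta_T^{-1}Y\to L_i[-k]$ with $i\in Q_T$. Lemma 3.1 gives a nonzero map $Y\to K[1-k]$, with $K$ a module supported on $Q_T$. Thus $k=1$, and $H^0Y$ has a simple quotient supported on $Q_T$.

(b) Write $b=q_1^{-1}p_1$ with $p_1,q_1\in A_T^+$, and put $Y'=p_1Y=q_1bY$. Choose $z\in A_T^+$ having $p_1$ and $q_1$ as left divisors. Let $R$ be the set of positive left divisors $r$ of $z$ with $r^{-1}Y'\in\mathcal D^{\le0}$.

The set $R$ is finite, is closed under left divisors, and contains $p_1$ and $q_1$. If $r\sigma_s,r\sigma_t\in R$ with $r$ positive, then $r\Delta_{\{s,t\}}\in R$ by (a). By Newman's diamond lemma, $R$ has a greatest element $r=p_1p=q_1q$. Then $b=qp^{-1}$ and $p^{-1}Y=r^{-1}Y'\in\mathcal D^{\le0}$. ∎

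Fix a finite nonempty set $O\subset A$. Define
$$E=\bigoplus_{a\in O}a^{-1}L_o,\qquad B_N=\{b\in A: bE\in\mathcal D^{\le N}\}\quad(N\ge0).$$
The sets $B_N$ increase and exhaust $A$. Each is closed under left multiplication by positive elements. Let $\mathcal P_N\subseteq\mathcal P$ consist of the cosets that meet $B_N$.

**Lemma 3.4.** *If $c\in\mathcal P_N$ has type $T$, then $c\cap B_N=A_T^+\mu(c)$ for a unique element $\mu(c)$. An element $b\in c\cap B_N$ equals $\mu(c)$ if and only if, for every $s\in T$, the module $H^N(bE)$ has a quotient $L_i$ with $i\in Q_s$.*

*Proof.* We first bound exponent sums in $c\cap B_N$ from below. Write $c=A_Ta$, choose $a_0\in O$, and put $k=aa_0^{-1}$. Suppose $g\in A_T$ and $ga\in B_N$. Then $gkL_o\in\mathcal D^{\le N}$.

For $i\in Q_T$, the object $Y=k^{-1}g^{-1}L_i$ is supported on $Q_S$ and satisfies $\operatorname{Hom}(L_o,Y[j])=0$ for $j<-N$. Let $H^lY$ be its lowest nonzero cohomology. Since $o$ is adjacent to every other vertex, (P1) gives $\operatorname{Ext}^1(L_o,H^lY)\ne0$. This group embeds in $\operatorname{Hom}(L_o,Y[l+1])$, so $l\ge-N-1$.

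The functor $k$ has bounded cohomological amplitude, because there are finitely many simple modules. Hence $g^{-1}L_i\in\mathcal D^{\ge-C}$ for an integer $C\ge0$ independent of $g$ and $i$.

Put $L=\bigoplus_{i\in Q_T}L_i$. Lemma 3.1 gives $\Delta_T^CL\in\mathcal D^{\le-C}$. So $\operatorname{Hom}(g\Delta_T^CL,L_i[j])=0$ for $j<0$ and $i\in Q_T$. As $g\Delta_T^CL$ is supported on $Q_T$, it lies in $\mathcal D^{\le0}$. Lemma 3.3(b) gives $g\Delta_T^C=qp^{-1}$ with $p^{-1}L\in\mathcal D^{\le0}$. By Lemma 3.3(a), no $\sigma_s^{-1}L$ with $s\in T$ lies in $\mathcal D^{\le0}$, so $p=1$. Thus $g\Delta_T^C$ is positive, which gives the bound.

Choose $\mu(c)\in c\cap B_N$ with least exponent sum. Lemma 3.3(b), applied to $\mu(c)E[N]$, gives $c\cap B_N=A_T^+\mu(c)$. Finally, $b=\mu(c)$ exactly when no $\sigma_s^{-1}b$ with $s\in T$ lies in $B_N$. Lemma 3.3(a) turns this into the stated condition. ∎

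## 4. Local minima of the harmonic height

Call $y\in V$ *harmonic*, *subharmonic* or *superharmonic* on $T\subseteq S$ if $\langle y,\alpha_s\rangle$ is respectively $=0$, $\le0$ or $\ge0$ for all $s\in T$.

Let $C_T=(\langle\alpha_s,\alpha_t\rangle)_{s,t\in T}$. For spherical $T$ this matrix is positive definite with nonpositive off-diagonal entries, so $C_T^{-1}$ has nonnegative entries. Let $y^T$ be the unique vector that is harmonic on $T$ and agrees with $y$ off $T$. We need four elementary facts.

**(H1)** If $y\le z$ off $T$, then $y^T\le z^T$.

**(H2)** If $y$ is subharmonic on $T$, then $y^T\ge y$. If it is superharmonic on $T$, then $y^T\le y$. In either case, equality holds only if $y$ is harmonic on $T$.

**(H3)** If $y$ is subharmonic on $T$, then $wy\ge y$ for all $w\in W_T$. The stabilizer of $y$ in $W_T$ is generated by the $s\in T$ with $\langle y,\alpha_s\rangle=0$.

**(H4)** Suppose $y\ge0$ is superharmonic on a connected set $J\subseteq S$. If $y$ is not harmonic on $J$, then $J$ is spherical. If $y|_J\ne0$, then $J$ is spherical or affine.

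Facts (H1) and (H2) follow from $C_T^{-1}\ge0$. For (H3), a reduced word $w=s_1\cdots s_k$ gives
$$wy-y=-\sum_j\langle y,\alpha_{s_j}\rangle\,s_1\cdots s_{j-1}\alpha_{s_j},$$
and all the roots on the right are positive. For (H4), let $\xi>0$ be a Perron–Frobenius eigenvector for the least eigenvalue $\kappa$ of $C_J$. Then $\kappa\,(\xi\cdot y|_J)\ge\sum_{s\in J}\xi_s\langle y,\alpha_s\rangle\ge0$, which gives both assertions.

Fix $N$. For $b\in B_N$, put $M(b)=H^N(bE)$ and $x(b)=x(M(b))$. For $c\in\mathcal P_N$ of type $T$, define
$$y(c)=x(b)^T\quad(b\in c\cap B_N),\qquad h(c)=\text{the sum of the coordinates of }y(c).$$
These do not depend on $b$, and $y(c)\ge0$. If $c'\subseteq c$ lies in $\mathcal P_N$, then $y(c)=y(c')^T$.

Call $c$ *semistable* if $x(b)\ge y(c)$ for all $b\in c\cap B_N$. By (H1) we have:

**(S)** If $c$ is semistable, then $y(c')\ge y(c)$ for all $c'\subseteq c$ in $\mathcal P_N$. Otherwise some such $c'$ has $h(c')<h(c)$.

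For the second assertion, choose $b$ and $s\in T$ with $x(b)_s<y(c)_s$, and take $c'=A_{T\setminus\{s\}}b$.

Let $c\subseteq r$ be cosets in $\mathcal P_N$, of types $U\subseteq T$. Call $c$ a *local minimum in $r$* if it is semistable and $y(c)$ is subharmonic on $T$. Call it *strict* if moreover $\langle y(c),\alpha_s\rangle<0$ for all $s\in T\setminus U$.

**Proposition 4.1.** *Let $r\in\mathcal P_N$.*

(a) *If $c$ is a local minimum in $r$, then $x(b)\ge y(c)$ for all $b\in r\cap B_N$.*

(b) *There is at most one strict local minimum in $r$.*

*Proof.* Let $r$ have type $T$. Put $\mu=\mu(r)$, and write $x_p=x(p\mu)$ for $p\in A_T^+$. Lemma 3.2 applies with $Y=\mu E[N]$. Let $c$ be a local minimum of type $U$. Put $y=y(c)$ and write $\mu(c)=p\mu$.

*Step 1. There is a local minimum $c_1$ in $r$ with $y(c_1)=y$ and $\mu(c_1)=\sigma_w\mu$ for some $w\in W_T$. If $c$ is strict, we may take $c_1=c$.*

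Induct lexicographically on $(|U|,\ell(p))$. Suppose $p$ is not of the form $\sigma_w$. Write $p=\sigma_v\sigma_t^2q$ with $vt>v$, and put $\beta=v\alpha_t$, a positive root of $W_T$.

No $\sigma_s$ with $s\in U$ left-divides $p$. Hence $vt$ is shortest in $W_Uvt$, and $(vt)^{-1}\alpha_s$ is a positive root for $s\in U$. Since $(vt)^{-1}\beta=-\alpha_t$, the root β is not supported on $U$.

Choose $g\in W_U$ such that $g\beta$ is subharmonic on $U$. We have $\sigma_gp=\sigma_{gv}\sigma_t^2q$ and $gvt>gv$. Lemma 3.2(c) and $gy=y$ give
$$0\le\langle x_{\sigma_gp},g\beta\rangle=\langle y,\beta\rangle+\langle x_{\sigma_gp}-y,\,g\beta\rangle.\tag{2}$$
The first term on the right is $\le0$, and it is $<0$ if $c$ is strict. The second is also $\le0$, because $x_{\sigma_gp}-y$ is nonnegative and supported on $U$. So $c$ is not strict, and both terms vanish. There are two cases.

Suppose $(x_{\sigma_gp}-y)_s=0$ for some $s\in U$. Then the coset $A_{U\setminus\{s\}}\sigma_gp\mu\subset c$ has the same vector $y$. It is a local minimum of smaller type, and induction applies.

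Otherwise, the vanishing of the second term shows that $g\beta$ is harmonic on $U$. Hence $g\beta=\beta$ and $\langle x_p,\beta\rangle=\langle y,\beta\rangle=0$. Put $p'=\sigma_v\sigma_tq$ and $c'=A_Up'\mu$. Lemma 3.2(c) gives $M(p'\mu)\cong M(p\mu)$. The criterion in Lemma 3.4 depends only on this module, so $\mu(c')=p'\mu$. Also $M(kp'\mu)\cong M(kp\mu)$ for every $k\in A_U^+$. Thus $c'$ is semistable and $y(c')=y$. As $p'$ is shorter than $p$, induction applies again.

*Step 2. If $\mu(c)=\sigma_w\mu$, then*
$$x_{\sigma_u}\ge uw^{-1}y\ge y\qquad\text{for all }u\in W_T.\tag{3}$$

For $u\in W_T$ and $s\in T$ we have $x_{\sigma_{su}}-s\,x_{\sigma_u}\in\mathbb R_{\ge0}\alpha_s$. If $su>u$, this is Lemma 3.2(a). If $su<u$, exchange $u$ and $su$ and apply $s$. Iterate along a reduced word $k=s_1\cdots s_l$. The roots $s_1\cdots s_{j-1}\alpha_{s_j}$ are positive, so
$$x_{\sigma_{ku}}\ge k\,x_{\sigma_u}\qquad(k,u\in W_T).$$

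Now write $uw^{-1}=kg$, with $g\in W_U$ and $k$ shortest in $kW_U$. Since $w$ is shortest in $W_Uw$, we have $\sigma_{gw}\mu=\sigma_g\mu(c)\in c$. So $x_{\sigma_{gw}}-y$ is a nonnegative combination of the $\alpha_s$ with $s\in U$. The element $k$ sends these to positive roots. Using (H3) for the last inequality,
$$x_{\sigma_u}\ge k\,x_{\sigma_{gw}}\ge ky=uw^{-1}y\ge y.$$

*Step 3. Conclusion.* For $q\in A_T^+$, repeated use of Lemma 3.2(b) gives $u\in W_T$ with $x_q\ge x_{\sigma_u}$. With Steps 1 and 2, this proves (a).

For (b), let $c,c'$ be strict local minima, of types $U,U'$. By (a), (H1) and (H2), we have $y(c')\ge y(c)^{U'}\ge y(c)$. By symmetry $y(c')=y(c)=y$, and strictness gives $U=U'$.

By Step 1, $\mu(c)=\sigma_w\mu$ and $\mu(c')=\sigma_{w'}\mu$. Take $u=w'$ in (3). The outer terms agree off $U$, so $z=w'w^{-1}y-y$ is supported on $U$. Then $\langle y,z\rangle=0$ and $\langle y+z,y+z\rangle=\langle y,y\rangle$. Hence $\langle z,z\rangle=0$, so $z=0$. By (H3), $w'\in W_Uw$. Both $w$ and $w'$ are shortest in this coset, so $w=w'$ and $c=c'$. ∎

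## 5. Retraction onto the minima

Let $G\le\mathcal G$ preserve $O$. If $g\in G$ acts by $b\mapsto\phi(b)a$, then $g(b)g(b')^{-1}=\phi(bb'^{-1})$. Therefore $g(b)E\cong\phi_*(bE)$. So $G$ preserves $B_N$, $\mathcal P_N$, $h$ and semistability, and $y(gc)=\phi(y(c))$.

We use the standard principle for adding cones one at a time.

**(M)** Let $P_0\subseteq P$ be posets, with $P\setminus P_0$ well-ordered. Suppose that for each $c\notin P_0$, the elements comparable with $c$ that precede it or lie in $P_0$ form a contractible poset. Then $P_0\hookrightarrow P$ is a homotopy equivalence.

Fix $N$. The values of $h$ lie in a finitely generated submonoid of $\mathbb R_{\ge0}$, so they are well-ordered. Well-order $\mathcal P_N$ by increasing $h$, then by decreasing size of the type, and then arbitrarily. For $c\in\mathcal P_N^G$, the earlier elements of $\mathcal P_N^G$ comparable with $c$ form the join of
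$$\operatorname{Lo}(c)=\{c'\in\mathcal P_N^G: c'\subsetneq c,\ h(c')<h(c)\}$$
and
$$\operatorname{Up}(c)=\{c'\in\mathcal P_N^G: c'\supsetneq c,\ h(c')\le h(c)\}.$$

**Lemma 5.1.** *Let $c\in\mathcal P_N^G$ have type $T$.*

(a) *If $y(c)$ is not subharmonic on $S$, then $\operatorname{Up}(c)$ is contractible.*

(b) *Let $r\in\mathcal P_N^G$ contain $c$ and have type $T'$. If $\langle y(c),\alpha_s\rangle\ge0$ for some $s\in T'\setminus T$, then $\{c'\in\operatorname{Up}(c):c'\subseteq r\}$ is contractible.*

(c) *If $c$ is not semistable, then $\operatorname{Lo}(c)$ is contractible.*

*Proof.* Identify the $G$-fixed cosets containing $c$ with their types. These are the $G$-invariant spherical sets $U\supseteq T$. Let $J=\{s\in S:\langle y(c),\alpha_s\rangle\ge0\}$, an invariant set containing $T$.

By (H2), each such $U$ with $T\subsetneq U\subseteq J$ lies in $\operatorname{Up}(c)$, and each $U\in\operatorname{Up}(c)$ meets $J\setminus T$. Thus $U\mapsto U\cap J$ deformation retracts $\operatorname{Up}(c)$ onto the poset of invariant spherical sets $U$ with $T\subsetneq U\subseteq J$. In (b), the same map retracts onto a poset with greatest element $J\cap T'$. This proves (b).

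For (a), let $J_+$ be the union of the components of $J$ on which $y(c)$ is not harmonic. This set is invariant, is not contained in $T$, and is spherical by (H4). Since it is a union of components of $J$, the set $U\cup J_+$ is spherical whenever $U\subseteq J$ is. The inclusions $U\subseteq U\cup J_+\supseteq T\cup J_+$ give a contraction.

For (c), induct on $|T|$. Let $c_0$ be the first coset of $\mathcal P_N$ contained in $c$. By (S) and (H2), it is a strict local minimum in $c$, and $h(c_0)<h(c)$. By Proposition 4.1(b) it is the only one. Hence it is fixed by $G$ and lies in $\operatorname{Lo}(c)$.

Any other $c'\in\operatorname{Lo}(c)$ fails to be a strict local minimum in $c$. Its earlier link in $\operatorname{Lo}(c)$ is
$$\operatorname{Lo}(c')*\{c''\in\operatorname{Up}(c'):c''\subseteq c\}.$$
One factor is contractible, by induction or by (b). Apply (M) with $P_0=\{c_0\}$. ∎

Call $c\in\mathcal P_N$ *critical* if it is semistable and $y(c)$ is subharmonic on $S$.

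**Lemma 5.2.** *Let $c$ be critical, and let $c'\in\mathcal P_N$ be comparable with $c$ and satisfy $h(c')\le h(c)$. Then $y(c')=y(c)$, and $c'$ is critical.*

*Proof.* We have $y(c')\ge y(c)$, by (S) if $c'\subseteq c$ and by (H2) if $c'\supseteq c$. So the two vectors are equal. Semistability of $c'$ is clear in the first case, and is Proposition 4.1(a) in the second. ∎

Now let $N$ vary. Let $Z_N$ be the set of critical cosets in $\mathcal P_N$ with $y(c)\ne0$, computed at level $N$. Put $Z=\bigcup_NZ_N$. This poset depends only on $O$, and it is $G$-invariant.

**Proposition 5.3.** *The inclusion $Z^G\hookrightarrow\mathcal P^G$ is a homotopy equivalence. The poset $Z$ is nonempty and connected. It equals $Z_N$ for a single $N$, and $y(c)$ is constant on it.*

*Proof.* Put $\mathcal P_{-1}=\varnothing$. We claim that $\mathcal P_{N-1}=\{c\in\mathcal P_N:y(c)=0\}$. For $N=0$ this holds because the $o$-coordinate of $y(c)$ is $|O|$. For $N\ge1$, one inclusion is clear. For the other, let $c$ have type $T$ and $y(c)=0$, and take $b\in c\cap B_N$. Then $M(b)$ is supported on $Q_T$, so $\Delta_Tb\in B_{N-1}$ by Lemma 3.1.

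Cosets with $y(c)=0$ are critical. So the critical cosets of $\mathcal P_N$ form $\mathcal P_{N-1}\sqcup Z_N$. By Lemma 5.2, comparable critical cosets have the same vector. In particular, no element of $\mathcal P_{N-1}$ is comparable with an element of $Z_N$.

Let $c\in\mathcal P_N^G$ be noncritical. By Lemma 5.2, every critical coset comparable with $c$ precedes it. By Lemma 5.1, the join $\operatorname{Lo}(c)*\operatorname{Up}(c)$ is contractible. Thus (M) shows that
$$\mathcal P_{N-1}^G\sqcup Z_N^G\hookrightarrow\mathcal P_N^G$$
is a homotopy equivalence. Induction on $N$ and passage to the union prove the first assertion.

Apply that assertion to the trivial group, with the same $O$. Since $\mathcal P$ is nonempty and connected, so is $Z=\bigsqcup_NZ_N$. The remaining claims follow. ∎

**Corollary 5.4.** *If $G\le\mathcal G$ fixes an element $a\in A$, then $\mathcal P^G$ is contractible.*

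*Proof.* Take $O=\{a\}$. Then $aE\cong L_o$, so the singleton coset $\{a\}$ lies in $Z_0$ and has vector $\alpha_o$. Hence every coset of $Z$ has vector $\alpha_o$. This vector is harmonic at no $s\in S$, so every coset of $Z$ has empty type. As $Z$ is connected, it is a single point. ∎

## 6. Proofs of Theorem C and Corollary D

For $c\in\mathcal P$ of type $T$, let $X_c\subseteq X$ consist of the cells $(b,U)$ with $b\in c$ and $U\subseteq T$.

**Lemma 6.1.** *If a finite group $G\le\mathcal G$ preserves $c\in\mathcal P$, then it fixes an element of $c$, and $X_c^G$ is contractible.*

*Proof.* Order $c$ by $b\le b'$ if $b'b^{-1}\in A_T^+$. This is a lattice on which $G$ acts by automorphisms. The meet $a$ of an orbit is fixed, and so is each $\Delta_T^{-2k}a$.

For a fixed element $e\in c$, let $X_{\ge e}$ consist of the cells $(b,U)$ of $X_c$ with $b\ge e$. The complex $X_c$ is the increasing union of these subcomplexes for $e=\Delta_T^{-2k}a$. So it suffices to contract $X_{\ge e}$ equivariantly.

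Filter its cells $(b,U)$ by the length of $ze^{-1}$, where $z=\Delta_Ub$ is the top vertex. For $z>e$, the set $J=\{s\in T:\sigma_s^{-1}z\ge e\}$ is nonempty, and $\Delta_J^{-1}z\ge e$. The cells with top vertex $z$ are exactly the faces containing $z$ of the polytope $(\Delta_J^{-1}z,J)$. Its other faces occur earlier in the filtration.

Project this polytope radially from a point just beyond $z$ on the ray from its centre through $z$. This deformation retracts it onto the union of the faces that do not contain $z$. If we use the same small distance for every $z$, these retractions are compatible with $G$. Hence each stage of the filtration retracts equivariantly onto the previous one. ∎

**Proof of Theorem C(2) for finite $S$.** The group $G$ is finite, since it fixes a vertex. The fixed set $X^G$ is the order complex of the poset of $G$-invariant cells. Map this poset to $\mathcal P^G$ by $(b,T)\mapsto A_Tb$. The preimage of $\{c':c'\subseteq c\}$ has order complex $X_c^G$, which is contractible by Lemma 6.1. Quillen's fibre theorem [Q, Theorem A] gives $X^G\simeq\mathcal P^G$. Now apply Corollary 5.4. ∎

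In particular, $A$ acts freely on a finite-dimensional contractible complex, so it is torsion-free.

**Proof of Theorem C(1) for finite $S$.** First suppose that $G$ is solvable, and induct on $|G|$. If $G\ne1$, choose a normal subgroup $G'$ of prime index. It fixes a vertex, so $\mathcal P^{G'}$ is contractible by Corollary 5.4. This complex is finite-dimensional, so $G/G'$ cannot act freely on it. Hence $G$ fixes a point of $\mathcal P$, and therefore preserves a spherical coset. Lemma 6.1 gives a fixed vertex.

For general $G$, induct on $|S|$. The case $S=\varnothing$ is trivial.

Suppose Γ is disconnected. Then $A$ is the product of the groups $A_J$ over the components $J$. The action of $G$ on this product comes from an action on $\bigsqcup_JA_J$. By induction, the stabilizer of $J$ fixes a point of $A_J$. Choose such a point for one component in each orbit and transport it by $G$. The resulting element of $A$ is fixed.

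Suppose Γ is connected. Take $O$ to be a $G$-orbit in $A$, and let $y\ne0$ be the constant vector on $Z$ given by Proposition 5.3. Put $J=\{s\in S:\langle y,\alpha_s\rangle=0\}$. Every coset in $Z$ has type contained in $J$. Since $Z$ is connected, all these cosets lie in one coset $A_Ja$. Since $G$ preserves $Z$, it preserves $J$ and $A_Ja$.

If $J\ne S$, conjugate so that $a=1$. Then $G$ acts on $A_J$ through a finite subgroup of $A_J\rtimes\operatorname{Aut}(\Gamma_J)$, and induction gives a fixed vertex.

If $J=S$, then $y|_S\ne0$, because $\alpha_o$ is not harmonic. By (H4), Γ is spherical or affine. By the classification, it is a cycle or a tree with at most four leaves. So $\operatorname{Aut}(\Gamma)$ is dihedral or embeds in $\mathfrak S_4$, and is solvable. As $A$ is torsion-free, $G$ embeds in $\operatorname{Aut}(\Gamma)$, and the solvable case applies. ∎

**Infinite $S$.** A finite subgroup of $\mathcal G$ preserves $A_J$ for some finite invariant $J\subseteq S$. This gives (1).

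For (2), we may assume $G\le\operatorname{Aut}(\Gamma)$. Each $b\in A$ lies in a smallest standard parabolic subgroup $A_{J(b)}$, and $J(b)$ is finite. If $G$ preserves the cell $(b,T)$, it preserves $J(b)\cup T$. Hence $X^G$ is the directed union of the contractible complexes $X(\Gamma_J)^G$, over the finite invariant sets $J$. So it is contractible. ∎

We now return to the usual labelling, in which $(b,T)$ has vertices $b\sigma_w$.

**Proof of Corollary D.** The cells of $X^H$ are the fixed parts of the cells $(b,T)$ with $b\in A^H$ and $T$ invariant. Each is a polytope of dimension $|T/H|$. The group $A^H$ acts freely on the contractible complex $X^H$, and transitively on its vertices. So it has a presentation with one generator $\Delta_I$ for each spherical orbit $I$, and one relation for each spherical union $T=I\cup J$ of two orbits.

This relation is read on the boundary of the polygon $C[T]^H$. Each vertex $w$ is joined to $ww_I$ and $ww_J$. The polygon therefore has $2m$ sides, where $m$ is the order of $w_Iw_J$. Edges point towards increasing length. Since the descent set of each vertex is $H$-invariant, the only source is $1$ and the only sink is $w_T$. These two vertices are antipodal in a centrally symmetric polygon. So the relation is the braid relation of length $m$. ∎

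## 7. Virtual Artin groups

Put $\widehat X=X(\widehat\Gamma)$. By [BPT, Theorem 2.3], $\mathrm{VA}=A[\widehat\Gamma]\rtimes W$. The standard generators $\delta_\beta$ of $\mathrm{KVA}=A[\widehat\Gamma]$ satisfy $w\delta_\beta w^{-1}=\delta_{w\beta}$, and $\pi_P(\delta_\beta)$ is the reflection $r_\beta$. Thus VA is a subgroup of $A[\widehat\Gamma]\rtimes\operatorname{Aut}(\widehat\Gamma)$. It acts on $\widehat X$ with vertex set $\mathrm{VA}/W$.

A spherical subset $\mathcal X$ of $\widehat\Gamma$ consists of linearly independent roots. Their reflections generate a finite subgroup $W_{\mathcal X}\le W$, which is naturally the Coxeter group of $\widehat\Gamma_{\mathcal X}$ [Ga, §§3.2–3.3].

**Proof of Theorem A.** By definition, $\widehat X/\mathrm{KVA}=\Sigma(\Gamma)$. Since $\mathrm{VA}=\mathrm{PVA}\rtimes W$, the group PVA acts simply transitively on vertices, and hence freely on $\widehat X$. The cells $(1,\mathcal X)$ represent its orbits of cells.

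Let $\mathcal Y\subseteq\mathcal X$, and let $u\in W_{\mathcal X}$ be shortest in $uW_{\mathcal Y}$. The corresponding face of $(1,\mathcal X)$ is $(\delta_u,\mathcal Y)$, where $\delta_u$ is the positive lift of $u$. The element $u\delta_u^{-1}$ lies in PVA. It carries this face to $(1,u\mathcal Y)$ by the isometry $u:C[\mathcal Y]\to C[u\mathcal Y]$. These are precisely the attaching maps of Ω(Γ) in [Ga, §4.2]. Hence $\widehat X/\mathrm{PVA}=\Omega(\Gamma)$ and $\widehat X=\widetilde\Omega$.

A subgroup that fixes a point of $\widehat X$ preserves a cell, so it fixes a vertex. The vertex stabilizers are the conjugates of $W$. The remaining assertions now follow from Theorem C applied to $\widehat\Gamma$. ∎

**Proof of Theorem B.** Let $\mathbb D$ be the Davis complex of $W$. Its cells are Coxeter polytopes indexed by the spherical cosets $wW_T$. It is a complete CAT(0) space on which $W$ acts properly and cocompactly [Da, Chapters 7 and 12]. So every finite subgroup of $W$ has a nonempty convex fixed set.

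Let VA act on $\mathbb D$ through $\pi_K$, and diagonally on $\widehat X\times\mathbb D$. Define
$$\mathbb E=\bigcup_{(k,\mathcal X)}(k,\mathcal X)\times\mathbb D^{W_{\mathcal X}}\subseteq\widehat X\times\mathbb D,$$
where the union runs over the closed cells of $\widehat X$. After barycentric subdivision of both factors, this is a VA-CW subcomplex. We check that it is the required model.

*Stabilizers.* The stabilizer of a point meets KVA trivially. Under $\pi_K$ it maps into a finite point stabilizer of $\mathbb D$. So it is finite.

*Dimension.* Suppose that $\mathbb D^{W_{\mathcal X}}$ meets the open cell $wW_T$. Then $W_{\mathcal X}\le wW_Tw^{-1}$, so $w^{-1}\mathcal X$ is a linearly independent set of roots of $W_T$. The fixed part of this cell has dimension $|T|-|\mathcal X|$. Hence $\dim\mathbb E\le n$.

*Cocompactness.* Take a point of $(k,\mathcal X)\times\mathbb D^{W_{\mathcal X}}$. Use $W$ to move its second coordinate into an open cell of the form $W_T$. Then use KVA, which acts trivially on $\mathbb D$, to arrange $k=1$. Now $\mathcal X$ lies in the finite root system of $W_T$. There are only finitely many such pairs $(T,\mathcal X)$.

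*Fixed sets.* Let $G\le\mathrm{VA}$ be finite. If $G$ preserves a cell $e=(k,\mathcal X)$, then $\pi_K(G)$ normalizes $W_{\mathcal X}$. So $G_e=\pi_K(G)W_{\mathcal X}$ is a finite group, and $\mathbb D^{G_e}$ is contractible.

Consider the projection $\mathbb E^G\to\widehat X^G$. The preimage of each skeleton is obtained from the preimage of the previous one by attaching the spaces $e^G\times\mathbb D^{G_e}$ along $\partial(e^G)\times\mathbb D^{G_e}$. By the gluing lemma, the projection is a homotopy equivalence. By Theorem A, $\mathbb E^G$ is contractible.

Thus $\mathbb E$ is a cocompact classifying space for proper actions, of dimension at most $n$.

By Selberg's lemma, $W$ has a torsion-free subgroup $W_0$ of finite index. By Theorem A, the groups $\pi_K^{-1}(W_0)$, KVA and PVA are torsion-free. They act freely on $\mathbb E$, so their cohomological dimensions are at most $n$.

For the lower bound, choose spherical sets $T_1\subset\dots\subset T_n$ with $|T_j|=j$. The group $A$ embeds in KVA [BPT, Corollary 2.4]. The elements $\Delta_{T_j}^2$ commute and lie in $\mathrm{PVA}\cap\mathrm{KVA}$. No nontrivial power of $\Delta_{T_j}$ lies in $A_{T_{j-1}}$: clear denominators and note that braid relations preserve the set of letters in a positive word. So these elements generate $\mathbb Z^n$. All three cohomological dimensions therefore equal $n$, and so does $\dim\mathbb E$. ∎
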